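\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\lvert #1\rangle\!\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\bar\eta}
\newcommand{\Nd}{N_{\rm dk}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\quad}
\title{\textbf{Constant and logarithmic second-order terms\\ for the pure-loss bosonic channel}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
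Wilde's strong converse for the pure-loss bosonic channel allows a code on $n$ modes to exceed $n$ times the unconstrained quantum capacity by $O(\sqrt n)$ qubits at fixed error. We show that this term is absent at every transmissivity $\eta\ne1/2$. For $\eta\ge0.81$, a code that exceeds capacity by a total of $\delta$ qubits has fidelity at most $2^{-\delta/2}$, whatever its blocklength and energy. The optimal number of qubits is then determined within an additive constant at every error. For all $\eta\ne1/2$, the excess is $O(1)$ at errors below $\max\{\eta,1-\eta\}$ and $O(\log n)$ at all errors, and both bounds also hold for private communication. Above that error threshold, the logarithm is attained by private codes, and by quantum codes when $\eta<1/2$. In these cases we also find the exact leading behavior of the strong-converse exponent near capacity. Quantum and private communication thus differ at second order on a degradable channel.
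\end{abstract}

\tableofcontents

\section{Introduction}

A strong converse says that the fidelity of a code vanishes when its rate stays above capacity. A finer question is how many qubits beyond $n$ times the capacity can be sent in $n$ channel uses at a fixed error. For many channels the answer has order $\sqrt n$, with a coefficient given by the channel dispersion.

We study this question for the pure-loss bosonic channel of transmissivity $\eta\in(0,1)$, with no energy constraint. Its quantum capacity is \cite{HW01,WPG07}
\[
 q\coloneqq\max\Bigl\{0,\log_2\frac{\eta}{1-\eta}\Bigr\}.
\]
A code of dimension $M$ has rate gap $\delta\coloneqq\log_2M-nq$.

\paragraph{Literature review.}
Wilde \cite[Theorem~1]{W26a} proved that the entanglement-generation fidelity of every code with $\delta>0$ satisfies
\begin{equation}\label{eq:wilde}
 F\le\frac{16n}{16n+\delta^2(\ln2)^2}+2^{-\delta/2}.
\end{equation}
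This gives $\delta=O(\sqrt n)$ at fixed error. That paper leaves open the optimal behavior on the scale $\sqrt n$ and the value of the dispersion. In the other direction, Mele, Barbarino, Giovannetti, and Fanizza \cite{MBGF25} showed that $nq-O(1)$ qubits are achievable. Their converse to within a constant, taken from \cite{WTB17}, concerns the larger two-way-assisted capacity.

In finite dimensions, Morgan and Winter \cite{MW14} proved a pretty strong converse for degradable channels. Exponential strong converses are now known for quantum \cite{Kon26,CT26,BT26} and private \cite{W26b,CHT26} communication. For the erasure channel, the two tasks share a nonzero $\sqrt n$ term \cite{W26c}. These theorems assume finite dimension, and we do not use them.

\paragraph{Contribution and proof idea.}
Our main result removes the first term of \eqref{eq:wilde} when $\eta\ge0.81$. The resulting bound does not depend on $n$. To prove it, we take an input that maximizes a R\'enyi coherent information of order two and compare it with the inputs obtained by adding or removing one photon. The two comparisons force the maximizer to be nearly flat, and this determines the maximum.

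A second argument covers every $\eta\ne1/2$ and applies to private codes as well. It shows that the generating function of a code's dark-photon distribution is small near one point of the unit disk. Elementary complex analysis then gives $\delta=O(\log n)$. Codes that spread a few photons over all the modes show when this logarithm is needed.

Several ingredients come from earlier work. The dark modes and the bosonic receiver--environment exchange are from \cite{W26a}, which builds on \cite{MW14,GSE08}. Signed combinations of exchanged decoder tests appear in \cite{Kon26}, and their private counterparts in \cite{W26b,W26c}. The last of these uses Meixner polynomials, which also underlie our identity \eqref{eq:genfun}. The proof of \eqref{eq:hoffman} is a Hoffman-type eigenvalue argument, as used for intersecting families in \cite{F08}. Converses based on R\'enyi coherent information go back to \cite{SW13}.

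\paragraph{Paper organization.}
Section~\ref{sec:main} states the results. Section~\ref{sec:gen} proves the converse for general $\eta$. Section~\ref{sec:var} sets up the variational problem, Section~\ref{sec:est} analyzes its maximizer, and Section~\ref{sec:comp} completes the proof of the main theorem. Section~\ref{sec:ach} constructs matching codes, and Section~\ref{sec:conc} lists what remains open.

\section{Channel, code model, and main theorems}\label{sec:main}

\subsection{Notation and the pure-loss channel}
Throughout,
\[
 \be\coloneqq1-\eta,\qquad p\coloneqq\min\{\eta,\be\},\qquad \kappa\coloneqq\frac p{1-p}.
\]
The input $A$, receiver $B$, and environment $E$ each consist of $n$ modes, with annihilation operators $a_i,b_i,e_i$. The channel isometry $V\colon A\to BE$ maps the vacuum to the vacuum and satisfies
\[
 Va_i^\dagger=(\sqrt\eta\,b_i^\dagger+\sqrt{\be}\,e_i^\dagger)V.
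\]
The dark modes are $d_i\coloneqq\sqrt{\be}\,b_i-\sqrt\eta\,e_i$, and $\Nd\coloneqq\sum_id_i^\dagger d_i$. The projection $P_0\coloneqq VV^\dagger$ is the projection onto the kernel of $\Nd$. For $\eta\ge1/2$, the environment's state is obtained from the receiver's by a further pure loss of transmissivity $\kappa$.

A subscript on a vector denotes its reduced operator on that system. We write $\norm X_s\coloneqq(\Tr|X|^s)^{1/s}$ for $s>0$, and $\mathsf F(\rho,\sigma)\coloneqq\norm{\sqrt\rho\sqrt\sigma}_1^2$.

\subsection{Codes and fidelity}
An $(n,M)$ \emph{quantum code} is an entanglement-generation code as in \cite{W26a}. It consists of an arbitrary state on $RA$, with $\dim R=M$, and an arbitrary decoder $B\to\widehat R$. Its fidelity $F$ is the overlap of the final state with the maximally entangled state $\Phi_M$.

An $(n,M)$ \emph{private code} consists of input states $\rho_1,\dots,\rho_M$, a POVM $(\Lambda_k)_{k=1}^M$ on $B$, and a comparison state $\tau$ on $E$. Following \cite{WTB17,W26c}, its fidelity compares the joint state of a uniform message, its estimate, and $E$ with a correctly decoded message in tensor product with $\tau$. Explicitly,
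\begin{equation}\label{eq:priv}
 \sqrt F=\frac1M\sum_{k=1}^M\sqrt{\mathsf F\bigl(\Tr_B[\Lambda_kV\rho_kV^\dagger],\tau\bigr)}.
\end{equation}
No assistance is allowed, and no energy constraint is imposed.

\begin{theorem}[Blocklength-independent fidelity bound]\label{thm:main}
Let $0.81\le\eta<1$. For all $n$ and $M$, every $(n,M)$ quantum code satisfies
\begin{equation}\label{eq:main}
 F\le2^{-\delta/2}=\sqrt{\frac1M\Bigl(\frac{\eta}{1-\eta}\Bigr)^n}.
\end{equation}
\end{theorem}

\begin{theorem}[General transmissivity]\label{thm:gen}
Let $\eta\ne1/2$. Every $(n,M)$ quantum or private code satisfies
\begin{align}
 F&\le p+(1-p)2^{-\delta},\label{eq:hoffman}\\
 F&\le\kappa^{k+1}+9(2n+1)^k\,2^{-\delta}&&(k=0,1,2,\dots),\label{eq:stair}\\
 F&\le\Bigl[2^{-\delta}\Bigl(\frac{1+r}{1-r}\Bigr)^n\Bigr]^{\ln\kappa/\ln r}&&(0<r\le\kappa).\label{eq:circ}
\end{align}
\end{theorem}

Let $F_Q(n,M)$ and $F_P(n,M)$ be the suprema of the fidelity over quantum and private codes. Let $Q_n^\varepsilon$ and $P_n^\varepsilon$ be the largest values of $\log_2M$ for which these are at least $1-\varepsilon$.

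\begin{corollary}[Second-order terms]\label{cor:second}
Fix $\eta\ne1/2$, $\varepsilon\in(0,1)$, and an integer $k\ge0$. As $n\to\infty$, both $Q_n^\varepsilon$ and $P_n^\varepsilon$ are at least $nq-O(1)$, and the following hold.
\begin{enumerate}
\item[(a)] If $\eta\ge0.81$, then $Q_n^\varepsilon=nq+O(1)$.
\item[(b)] If $\varepsilon<1-p$, then both quantities equal $nq+O(1)$.
\item[(c)] If $\kappa^{k+1}<1-\varepsilon$, then both are at most $nq+k\log_2n+O(1)$.
\item[(d)] If $1-\varepsilon<p^k$, then $P_n^\varepsilon\ge nq+k\log_2n-O(1)$. For $\eta<1/2$, the same holds for $Q_n^\varepsilon$.
\end{enumerate}
\end{corollary}

In particular, both dispersions vanish for every $\eta\ne1/2$ and every $\varepsilon$. The private second-order term changes from $O(1)$ to $\Theta(\log n)$ as $\varepsilon$ crosses $1-p$. For example, at $\eta=0.9$ and $\varepsilon=0.95$,
\[
 Q_n^\varepsilon=nq+O(1),\qquad P_n^\varepsilon=nq+\log_2n+O(1).
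\]

For $\Delta>0$, let $E_Q(\Delta)$ denote any limit point of $-\frac1n\log_2F_Q(n,\lceil2^{n(q+\Delta)}\rceil)$, and define $E_P(\Delta)$ likewise.

\begin{corollary}[Exponents near capacity]\label{cor:exp}
For $\eta\ge0.81$, we have $E_Q(\Delta)\ge\Delta/2$ for all $\Delta>0$. As $\Delta\downarrow0$,
\begin{align}
 E_Q(\Delta)&\le(2\eta-1+o(1))\,\Delta&&(\eta>1/2),\label{eq:slope}\\
 E_P(\Delta)&=(1+o(1))\,\frac{\Delta\ln(1/\kappa)}{\ln(1/\Delta)}&&(\eta\ne1/2).\label{eq:logexp}
\end{align}
For $\eta<1/2$, Eq.~\eqref{eq:logexp} also holds for $E_Q$.
\end{corollary}

\section{A generating function for the dark photons}\label{sec:gen}

In this section $\eta\ne1/2$. We first put both kinds of code in a common form.

\subsection{The decoder as a family of test vectors}
\begin{lemma}\label{lem:form}
For every quantum or private code, there are a POVM $(\Lambda_k)_{k=1}^M$ on $B$, a state $\tau$ on $E$, and vectors $\varphi_k$ on $BE$ and an auxiliary system, such that $(\varphi_k)_E\le\tau$ and
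\[
 F\le\frac1M\sum_k\norm{P_0\chi_k}^2,\qquad\chi_k\coloneqq\sqrt{\Lambda_k}\,\varphi_k.
\]
\end{lemma}
\begin{proof}
For a private code, let $\psi_k=P_0\psi_k$ purify $V\rho_kV^\dagger$. By Uhlmann's theorem, the $k$th summand in \eqref{eq:priv} equals $|\av{\varphi_k|\sqrt{\Lambda_k}\psi_k}|$ for some purification $\varphi_k$ of $\tau$. It is therefore at most $\norm{P_0\chi_k}$. Now use convexity of the square.

For a quantum code, linearity lets us take the input to be pure. Let $\psi=P_0\psi$ be the channel output on $RBE$, and let $U\colon B\to\widehat RB'$ dilate the decoder. There is a unit vector $\xi$ on $B'E$ with
\begin{equation}\label{eq:xi}
 F=|\av{\Phi_M\otimes\xi|U\psi}|^2.
\end{equation}
With $U_k\coloneqq\bra k_{\widehat R}U$, this gives $F\le\frac1M\sum_k\norm{P_0U_k^\dagger\xi}^2$. Set $\Lambda_k\coloneqq U_k^\dagger U_k$ and write $U_k^\dagger=\sqrt{\Lambda_k}J_k$ with $J_k$ a partial isometry. Take $\varphi_k\coloneqq J_k\xi$ and $\tau\coloneqq\xi_E$.
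\end{proof}

For $|t|\le1$ and $|z|<1$, define
\[
 G(t)\coloneqq\frac1M\sum_k\bra{\chi_k}t^{\Nd}\ket{\chi_k},\qquad h(z)\coloneqq G\Bigl(\frac{z-\kappa}{1-\kappa z}\Bigr).
\]
The Taylor coefficients of $G$ are nonnegative and sum to at most one. Hence $h$ is analytic on the unit disk, $|h|\le1$, and $F\le G(0)=h(\kappa)$.

\subsection{Exchange tests with a Fock-state auxiliary input}
\begin{lemma}\label{lem:h}
For $|z|<1$,
\begin{equation}\label{eq:h}
 |h(z)|\le2^{-\delta}\Bigl(\frac{|1-\kappa z|}{1-|z|}\Bigr)^n.
\end{equation}
\end{lemma}
\begin{proof}
Adjoin $n$ modes $C$, with annihilation operators $c_i$. If $\eta>1/2$, mix $B$ and $C$ on beam splitters with outputs $b_i'=\sqrt\kappa\,b_i+\sqrt{1-\kappa}\,c_i$, and let $\mathsf S$ exchange $b'_i$ with $e_i$. If $\eta<1/2$, mix $E$ and $C$ to obtain $e_i'=\sqrt\kappa\,e_i-\sqrt{1-\kappa}\,c_i$, and let $\mathsf S$ exchange $b_i$ with $e_i'$.

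In both cases, the difference of the exchanged modes is $\sqrt{1+\kappa}\,d_i+\sqrt{1-\kappa}\,c_i$. Thus $\mathsf S$ fixes the modes orthogonal to all $d_i$ and $c_i$, and it acts on each pair $(d_i,c_i)$ by the matrix
\[
 \begin{pmatrix}-\kappa&-s\\-s&\kappa\end{pmatrix},\qquad s\coloneqq\sqrt{1-\kappa^2}.
\]
For a Fock vector $\ket m_C$ with $|m|$ photons, put $K_m\coloneqq\bra m\mathsf S\ket m$, a contraction on $BE$. Then
\begin{equation}\label{eq:genfun}
 \sum_mz^{|m|}K_m=(1-\kappa z)^{-n}\Bigl(\frac{z-\kappa}{1-\kappa z}\Bigr)^{\Nd}.
\end{equation}
It suffices to check this for $n=1$, between unnormalized coherent states $x,x'$ of the dark mode. The left side has matrix element
\[
 \int\frac{d^2y}\pi\,e^{-|y|^2}e^{-\kappa\bar xx'-s(z\bar xy+\bar yx')+\kappa z|y|^2}
 =\frac1{1-\kappa z}\exp\Bigl(\frac{z-\kappa}{1-\kappa z}\,\bar xx'\Bigr),
\]
as required. Since $\sum_m|z|^{|m|}=(1-|z|)^{-n}$, it remains to prove that
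\begin{equation}\label{eq:Km}
 \sum_k|\bra{\chi_k}K_m\ket{\chi_k}|\le2^{nq}\qquad\text{for every }m.
\end{equation}

Let $(X_f)$ be Kraus operators of the beam-splitter channel with auxiliary input $\ket m$. Identify all $n$-mode spaces, and let $S$ be the swap on $BE$. For every bounded $X$,
\begin{equation}\label{eq:swap}
 (X^\dagger\otimes I)S(X\otimes I)=(I\otimes X)S(I\otimes X^\dagger).
\end{equation}
If $\eta>1/2$, then $K_m=\sum_f(X_f^\dagger\otimes I)S(X_f\otimes I)$. Applying \eqref{eq:swap} to $X_f\sqrt{\Lambda_k}$ bounds the left side of \eqref{eq:Km} by
\[
 \sum_{k,f}\norm{(I\otimes\sqrt{\Lambda_k}X_f^\dagger)\varphi_k}^2\le\Tr\Bigl[\tau\sum_fX_fX_f^\dagger\Bigr]=\kappa^{-n}.
\]
The last step uses $\sum_fX_fX_f^\dagger=\kappa^{-n}I$, which appears in \cite{ISS11} for $m=0$. For general $m$, the channel maps the coherent state $\proj\alpha$ to a fixed state displaced by $\sqrt\kappa\,\alpha$. Integrate over $\alpha$, and recall that the displacements of any state integrate to $\pi^nI$.

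If $\eta<1/2$, then $K_m=\sum_f(I\otimes X_f^\dagger)S(I\otimes X_f)$. Applying \eqref{eq:swap} to $\sqrt{\Lambda_k}$ gives the bound
\[
 \sum_{k,f}\norm{(I\otimes\sqrt{\Lambda_k}X_f)\varphi_k}^2\le\Tr\Bigl[\tau\sum_fX_f^\dagger X_f\Bigr]=1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}
Since $(-\kappa)^j\ge-\kappa$ for $j\ge1$, Lemma~\ref{lem:h} gives
\[
 2^{-\delta}\ge h(0)=G(-\kappa)\ge G(0)-\kappa(1-G(0)).
\]
Rearranging proves \eqref{eq:hoffman}.

On the circle $|z|=1/(2n+1)$, Eq.~\eqref{eq:h} gives $|h|\le e\,2^{-\delta}$. By Cauchy's estimates, the Taylor polynomial $h_k$ of degree $k$ is bounded on the unit disk by $\Sigma\coloneqq\frac32e(2n+1)^k2^{-\delta}$. The maximum principle bounds $(h-h_k)/z^{k+1}$ by $1+\Sigma$. Hence $h(\kappa)\le\Sigma+\kappa^{k+1}(1+\Sigma)$, which proves \eqref{eq:stair}.

Finally, Hadamard's three-circles theorem on $r\le|z|<1$, with \eqref{eq:h} on the inner circle and $|h|\le1$ outside it, proves \eqref{eq:circ}.\qed

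\section{A variational problem for the collision coherent information}\label{sec:var}

Fix $n$. Call an operator \emph{graded} if it commutes with the total photon number $\hat N$ of its system. For $0<\gamma\le1$, put $W\coloneqq V\gamma^{\hat N/2}$ and
\[
 \omega(\rho,Y)\coloneqq\Tr_E[(I\otimes Y)W\rho W^\dagger].
\]
This map is bilinear, and it is positive on positive arguments. Define
\begin{equation}\label{eq:lambda}
 \lambda_L(\eta,\gamma)\coloneqq\max_{\rho,Y}\norm{\omega(\rho,Y)}_{2/3},\qquad\lambda(\eta,\gamma)\coloneqq\lim_{L\to\infty}\lambda_L(\eta,\gamma).
\end{equation}
The maximum is over graded states $\rho$ on $A$ and graded $Y\ge0$ on $E$ with $\norm Y_2\le1$, both supported on at most $L$ photons. The quantity $\lambda_L$ is nondecreasing in $L$ and in $\gamma$. Since $\lambda_L(\eta,\gamma)\ge\gamma^L\lambda_L(\eta,1)$, we have $\lambda(\eta,\gamma)\uparrow\lambda(\eta,1)$ as $\gamma\uparrow1$.

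For $\gamma=1$, this is the dual form of the sandwiched R\'enyi coherent information of order two \cite{MDSFT13}, although we do not need that interpretation. The factor $\gamma^{\hat N/2}$ keeps the maximizer at finite energy. Our goal is the following bound.

\begin{proposition}\label{prop:lambda}
If $0.81\le\eta<1$, then $\lambda(\eta,1)\le(\eta/\be)^{n/2}$.
\end{proposition}

We will use H\"older's inequality for the Schatten exponents $4$ and $4/3$. Regarding bipartite vectors as matrices, it reads
\begin{equation}\label{eq:holder}
 |\av{\chi|\xi}|^2\le\norm{\chi_B}_2\,\norm{\xi_B}_{2/3}.
\end{equation}

\subsection{A crude bound}
\begin{lemma}\label{lem:crude}
$1\le\lambda_L(\eta,\gamma)\le(\eta\be)^{-n/2}$.
\end{lemma}
\begin{proof}
The vacuum gives the lower bound. For the upper bound, resolve the input identity into coherent states. With $d\alpha\coloneqq\pi^{-n}d^{2n}\alpha$,
\[
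 WW^\dagger\le P_0=\int\proj{\sqrt\eta\alpha}\otimes\proj{\sqrt{\be}\alpha}\,d\alpha.
\]
Because $\proj v\le\norm v^2I$, it follows that $Y^{1/2}WW^\dagger Y^{1/2}\le X\otimes I$, where
\[
 X\coloneqq\int f(\alpha)\proj{\sqrt\eta\alpha}\,d\alpha,\qquad f(\alpha)\coloneqq\bra{\sqrt{\be}\alpha}Y\ket{\sqrt{\be}\alpha}.
\]
So $Y^{1/2}W$ equals $X^{1/2}\otimes I$ times a contraction. Therefore $\omega(\rho,Y)=X^{1/2}\omega'X^{1/2}$ with $\omega'\ge0$ and $\Tr\omega'\le1$, and H\"older's inequality gives $\norm{\omega(\rho,Y)}_{2/3}\le\norm X_2$. Finally,
\[
 \Tr X^2=\iint f(\alpha)f(\alpha')e^{-\eta|\alpha-\alpha'|^2}d\alpha\,d\alpha'\le\eta^{-n}\int f^2\,d\alpha\le(\eta\be)^{-n}\Tr Y^2.\qedhere
\]
\end{proof}

\subsection{The maximizer}
Operators below are defined separately on each photon-number sector, which is finite dimensional.

\begin{lemma}\label{lem:max}
Let $\eta>1/2$, $\gamma<1$, and $\lambda\coloneqq\lambda(\eta,\gamma)$. There are faithful graded states $\sigma$ on $B$ and $\tau$ on $E$, and unit vectors $\psi$ on $RA$ and $\varphi$ on $RBE$, with the following properties. Here $R$ is a purifying system and $T\coloneqq\sigma^{-1/4}\otimes\tau^{1/4}$.
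\begin{enumerate}
\item[(a)] $\norm{TW\xi}^2\le\lambda\norm\xi^2$ for every input vector $\xi$.
\item[(b)] $TW\psi=\sqrt\lambda\,\varphi$, $\varphi_B=\sigma$, and $\varphi_E=\tau$.
\item[(c)] The mean photon numbers $N_B$ of $\sigma$ and $N_E$ of $\tau$ are finite, and $\psi_A$ has mean photon number $\bar N\coloneqq N_B+N_E$.
\item[(d)] For all $\eta'\in(0,1)$ and $\gamma'\in(0,1]$,
\[
 \lambda(\eta',\gamma')\ge\lambda\Bigl(\frac{\gamma'\eta'}{\gamma\eta}\Bigr)^{N_B}\Bigl(\frac{\gamma'\be'}{\gamma\be}\Bigr)^{N_E}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\step{1. Optimality at a finite cutoff.}
Let $(\rho,Y)$ attain $\lambda_L$, and let $\Pi_L$ be the cutoff projection. Write $\omega\coloneqq\omega(\rho,Y)$, and let $\rho_B,\rho_E$ be the marginals of $W\rho W^\dagger$. Put $\tau\coloneqq Y^2$ and $\sigma\coloneqq\omega^{2/3}/\Tr\omega^{2/3}$, so that $\omega=\lambda_L\sigma^{3/2}$. On operators with the same support as $\sigma$, the derivative of $\norm\cdot_{2/3}$ at $\omega$ is $\Tr[\sigma^{-1/2}\,\cdot\,]$.

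Adding $\epsilon\Pi_L$ to $Y$ or to $\rho$ cannot enlarge $\supp\omega$. Otherwise $\Tr\omega^{2/3}$ would gain a term of order $\epsilon^{2/3}$, while renormalization would cost only $O(\epsilon)$.

Applied to $Y$, this observation gives $\supp\sigma=\supp\rho_B$. The first-order condition in $Y$ then yields
\begin{equation}\label{eq:Y}
 \lambda_LY=\Tr_B[\sigma^{-1/4}W\rho W^\dagger\sigma^{-1/4}]\ge\rho_E.
\end{equation}
In particular, the vacuum eigenvalue $Y_0$ of $Y$ satisfies $\lambda_LY_0\ge\Tr\rho(\gamma\eta)^{\hat N}>0$. Since $\omega(\Pi_L,Y)\ge Y_0(\gamma\eta)^{\hat N}\Pi_L$, the same observation applied to $\rho$ shows that $\sigma$ is faithful below the cutoff. The first-order condition in $\rho$ says that the graded operator $H\coloneqq\Pi_LW^\dagger T^2W\Pi_L$ satisfies
\[
 H\le\lambda_LI,\qquad H\rho=\lambda_L\rho.
\]

Let $\psi\coloneqq\sum_j\ket j\otimes\sqrt\rho\ket j$, summed over the Fock basis, and let $\varphi\coloneqq TW\psi/\sqrt{\lambda_L}$. The identity $\omega=\lambda_L\sigma^{3/2}$ gives $\varphi_B=\sigma$, and \eqref{eq:Y} gives $\varphi_E=\tau$. Since $H$ is graded and $H\psi=\lambda_L\psi$, the states $\psi_A$ and $\varphi_{BE}$ have the same total-photon-number distribution.

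\step{2. Changing the parameters.}
The map $W'$ for $(\eta',\gamma')$ equals $D^{1/2}W$, where
\[
 D\coloneqq\Bigl(\frac{\gamma'\eta'}{\gamma\eta}\Bigr)^{\hat N_B}\Bigl(\frac{\gamma'\be'}{\gamma\be}\Bigr)^{\hat N_E}
\]
commutes with $\sigma$ and $\tau$. Apply \eqref{eq:holder} to $\chi=\sigma^{-1/4}\varphi$, for which $\chi_B=\sigma^{1/2}$, and to $\xi=Y^{1/2}W'\psi$. The result is
\begin{equation}\label{eq:support}
 \lambda_L(\eta',\gamma')\ge\lambda_L(\eta,\gamma)\,\bra\varphi D^{1/2}\ket\varphi^2.
\end{equation}

\step{3. Removing the cutoff.}
Take $(\eta',\gamma')=(\eta,1)$ in \eqref{eq:support}. Lemma~\ref{lem:crude} then bounds $\bra\varphi\gamma^{-\hat N/2}\ket\varphi$ uniformly in $L$. Each photon-number component of $\psi$ and $\varphi$ lies in a fixed finite-dimensional space. Along a subsequence, both vectors therefore converge in norm, and their mean photon numbers converge. The moment bound also keeps $Y_0$ away from zero.

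Let a subscript $j$ denote the $j$-photon block, with $j\le L$. Keeping only the environment-vacuum term in $H\le\lambda_LI$ gives
\[
 Y_0(\gamma\eta)^j\sigma_j^{-1/2}\le\lambda_LI.
\]
Also $\rho_B\ge\omega$, and degradability gives $(\rho_E)_j\ge\kappa^j(\rho_B)_j$. Hence \eqref{eq:Y} implies $Y_j\ge\kappa^j\sigma_j^{3/2}$. Every block of $\sigma$ and $\tau$ thus has a positive lower bound independent of $L$. The limiting states are faithful, and (a)--(c) pass to the limit sector by sector. Part (d) follows from \eqref{eq:support} and Jensen's inequality.
\end{proof}

\section{A one-photon estimate at the maximizer}\label{sec:est}

This section contains the main estimate, which is the only place where the number $0.81$ enters.

\begin{lemma}\label{lem:key}
There is an absolute constant $c_0$ such that, for $0.81\le\eta<1$ and $0<\gamma<1$, the maximizer in Lemma~\ref{lem:max} satisfies
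\begin{equation}\label{eq:key}
 \frac{N_B}\eta-\frac{N_E}{\be}\ge\frac n{2\eta\be}-\frac{c_0}{\be}\Bigl(\frac1\gamma-1\Bigr)(\bar N+n).
\end{equation}
\end{lemma}
The proof occupies Sections~\ref{sec:meas}--\ref{sec:pos}.

\subsection{Spectral measures and a correlation bound}\label{sec:meas}
Choose an eigenbasis $(\ket j)$ of $\sigma$ whose vectors have definite photon number. Let $\sigma_j$ now denote the eigenvalues, and put $x_{kj}\coloneqq\sqrt{\sigma_k/\sigma_j}$. For a function $f$ of $x>0$, define
\[
 b_i[f]\coloneqq\sum_{j,k}f(x_{kj})\bra kb_i\ket j\,\ket k\!\bra j,\qquad
 \av f_B\coloneqq\sum_{i,j,k}\sigma_j|\bra kb_i\ket j|^2f(x_{kj}).
\]
Define $e_i[f]$ and $\av f_E$ from $\tau$ in the same way. Since $\varphi_B=\sigma$,
\[
 \sum_i\norm{b_i[f]\varphi}^2=\av{|f|^2}_B,\qquad\sum_i\norm{b_i[f]^\dagger\varphi}^2=\av{x^2|f|^2}_B,
\]
and likewise for $E$. Faithfulness and the canonical commutation relations give
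\begin{equation}\label{eq:ccr}
 \av1_B=N_B,\qquad\av1_E=N_E,\qquad\av{x^2-1}_B=\av{x^2-1}_E=n.
\end{equation}

Let $\varphi_N$ be the component of $\varphi$ with $N$ photons in $BE$. Operators on $B$ and $E$ commute, so we may define the bilinear forms
\[
 C_N(f,g)\coloneqq\sum_i\av{e_i[\bar g]\varphi_N\,|\,b_i[f]\varphi_N}=\sum_i\av{b_i[f]^\dagger\varphi_N\,|\,e_i[\bar g]^\dagger\varphi_N}.
\]
Write $C\coloneqq\sum_NC_N$ when the series converges. We claim that
\begin{equation}\label{eq:corr}
 \sum_N|C_N(f,g)|\le\av{x^j|f|^2}_B^{1/2}\av{x^j|g|^2}_E^{1/2}\qquad(j=0,1,2).
\end{equation}
The cases $j=0$ and $j=2$ are Cauchy--Schwarz applied to the two expressions for $C_N$. For $j=1$, use the usual interpolation argument for Heinz-type inequalities. Given phases $\epsilon_N$, the function
\[
 \zeta\longmapsto\sum_{N\le N_0}\epsilon_NC_N(x^\zeta f,x^\zeta g)
\]
is a finite sum of exponentials. On the line $\operatorname{Re}\zeta=1/2$, the case $j=0$ bounds it by $\av{x|f|^2}_B^{1/2}\av{x|g|^2}_E^{1/2}$. On $\operatorname{Re}\zeta=-1/2$, the case $j=2$ gives the same bound. The three-lines theorem at $\zeta=0$ proves the claim.

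\subsection{Removing and adding one photon}
We have $b_iW=\sqrt{\gamma\eta}\,Wa_i$ and $e_iW=\sqrt{\gamma\be}\,Wa_i$. Also $Tb_iT^{-1}=b_i[x^{-1/2}]$ and $Te_iT^{-1}=e_i[x^{1/2}]$. Lemma~\ref{lem:max}(b) therefore gives
\begin{equation}\label{eq:dark}
 \sqrt{\frac\gamma\lambda}\,TWa_i\psi=\frac{b_i[x^{-1/2}]\varphi}{\sqrt\eta}=\frac{e_i[x^{1/2}]\varphi}{\sqrt{\be}}.
\end{equation}
Take squared norms, sum over $i$, and use Lemma~\ref{lem:max}(a) and (c):
\begin{equation}\label{eq:ann}
 \alpha\coloneqq\frac{\av{1/x}_B}\eta=\frac{\av x_E}{\be}\le\bar N.
\end{equation}

Similarly,
\[
 TWa_i^\dagger\psi=\sqrt{\lambda\gamma}\,\bigl(\sqrt\eta\,b_i[x^{1/2}]^\dagger+\sqrt{\be}\,e_i[x^{-1/2}]^\dagger\bigr)\varphi.
\]
The left side has finite norm by Lemma~\ref{lem:max}(a), and the second term on the right has finite norm by \eqref{eq:ann}. Hence $\av{x^3}_B<\infty$. Since $\sum_i\norm{a_i^\dagger\psi}^2=\bar N+n$, we obtain
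\begin{equation}\label{eq:cre}
 \eta\av{x^3}_B+\be\av x_E+2\sqrt{\eta\be}\operatorname{Re}C(x^{1/2},x^{-1/2})\le\frac{\bar N+n}\gamma.
\end{equation}

Most of the cross term can be evaluated exactly. Because $\sigma$ is graded,
\[
 \sum_ib_i[x^{-1/2}]^\dagger b_i[x^{1/2}]=\sigma^{1/4}\hat N_B\sigma^{-1/4}=\hat N_B,
\]
and the same holds for $E$. Equation~\eqref{eq:dark} holds in each sector, and so it gives the absolutely convergent sums
\[
 C(x^{1/2},x^{1/2})=\sqrt\kappa\,N_B,\quad C(x^{-1/2},x^{-1/2})=\frac{N_E}{\sqrt\kappa},\quad C(x^{-1/2},x^{1/2})=\sqrt{\eta\be}\,\alpha.
\]
Put $w\coloneqq x^{1/2}-x^{-1/2}$. By bilinearity, \eqref{eq:cre} becomes
\begin{equation}\label{eq:cre2}
 \eta\av{x^3}_B+\be\av x_E+2\be N_B+2\eta N_E-2\eta\be\alpha-2\sqrt{\eta\be}\operatorname{Re}C(w,w)\le\frac{\bar N+n}\gamma.
\end{equation}

\subsection{A positive combination of the two inequalities}\label{sec:pos}
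Set $\theta\coloneqq1/10$ and $m\coloneqq3\eta-2-\theta$. Subtract $\bar N+n$ from both sides of \eqref{eq:cre2}. Then add $(\be+\theta)(\alpha-\bar N)$, which is nonpositive, to the left side. Apart from the term containing $C(w,w)$, the left side is now
\[
 \eta\av{x^3}_B+\be\av x_E+(\be+\theta-2\eta\be)\alpha-(\eta+\theta)N_B+mN_E-n.
\]
By \eqref{eq:ann} and \eqref{eq:ccr}, we may substitute
\begin{align*}
 (\be+\theta-2\eta\be)\alpha&=\theta\av{1/x}_B+(\theta-2\eta+1)\av x_E,\\
 n&=\tfrac{3\eta-\theta}2\av{x^2-1}_B-\tfrac m2\av{x^2-1}_E.
\end{align*}
The functions averaged over $B$ and over $E$ then both have a double zero at $x=1$. The result is
\begin{equation}\label{eq:combined}
 J_B+\frac m2J_E-2\sqrt{\eta\be}\operatorname{Re}C(w,w)\le\Bigl(\frac1\gamma-1\Bigr)(\bar N+n),
\end{equation}
where
\[
 J_B\coloneqq\Bigl\langle(x-1)^2\Bigl(\frac\theta x+\frac{\eta+\theta}2+\eta x\Bigr)\Bigr\rangle_B,\qquad J_E\coloneqq\av{(x-1)^2}_E
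\]
are finite and nonnegative.

To bound $C(w,w)$, let $(s_0,s_1,s_2)\coloneqq(\theta,\frac{\eta+\theta}2,\eta)$, so that $J_B=\sum_js_j\av{x^jw^2}_B$. Put $Z\coloneqq\sum_js_jx^{-j}$, and split the second argument of $C$ as $w=\sum_jws_jx^{-j}/Z$. Apply \eqref{eq:corr} with index $j$ to the $j$th piece, and then apply Cauchy--Schwarz to the sum over $j$. This gives
\[
 |C(w,w)|^2\le J_B\av{w^2/Z}_E.
\]
For $\eta\ge0.81$,
\[
 xZ=\theta x+\frac{\eta+\theta}2+\frac\eta x\ge2\sqrt{\eta\theta}+\frac{\eta+\theta}2\ge0.568+0.455>1.
\]
Thus $w^2/Z\le(x-1)^2$, and so $|C(w,w)|^2\le J_BJ_E$.

In the same range, $m/2\ge0.165$ and $\eta\be\le0.154$. The left side of \eqref{eq:combined} is therefore at least
\[
 J_B+0.165\,J_E-2\sqrt{0.154\,J_BJ_E}.
\]
This is a positive definite quadratic form in $(\sqrt{J_B},\sqrt{J_E})$. Hence, for an absolute constant $c_1$,
\begin{equation}\label{eq:flat}
 J_B+J_E\le c_1\Bigl(\frac1\gamma-1\Bigr)(\bar N+n).
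\end{equation}

Finally, \eqref{eq:ann} and \eqref{eq:ccr} give
\[
 \eta\alpha=N_B-\frac n2+\Bigl\langle(x-1)^2\Bigl(\frac1x+\frac12\Bigr)\Bigr\rangle_B,\qquad
 \be\alpha=N_E+\frac n2-\frac{J_E}2.
\]
The average in the first identity is at most $J_B/\theta$. Eliminating $\alpha$ yields
\[
 \frac{N_B}\eta-\frac{N_E}{\be}\ge\frac n{2\eta\be}-\frac{J_B}{\theta\eta}-\frac{J_E}{2\be}.
\]
Together with \eqref{eq:flat}, this proves Lemma~\ref{lem:key}.\qed

\section{Completion of the proof for arbitrary codes}\label{sec:comp}

\subsection{Integration over the transmissivity}
We now prove Proposition~\ref{prop:lambda}. Fix $0.81\le\eta_0<\eta_1<1$, and consider $\eta\in[\eta_0,\eta_1]$ and $\gamma\in[1/2,1)$. Lemma~\ref{lem:max}(d), with $(\eta',\gamma')=(\eta,\sqrt\gamma)$, gives
\begin{equation}\label{eq:mean}
 \bar N\ln\frac1\gamma\le2\ln\frac{\lambda(\eta,\sqrt\gamma)}{\lambda(\eta,\gamma)}.
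\end{equation}
Consequently,
\[
 \Bigl(\frac1\gamma-1\Bigr)(\bar N+n)\le\epsilon_\gamma(\eta)\coloneqq\frac2\gamma\ln\frac{\lambda(\eta,\sqrt\gamma)}{\lambda(\eta,\gamma)}+n\Bigl(\frac1\gamma-1\Bigr).
\]
The functions $\epsilon_\gamma$ are uniformly bounded by Lemma~\ref{lem:crude}, and they tend to zero pointwise as $\gamma\uparrow1$.

For fixed $\gamma$, Eq.~\eqref{eq:mean} bounds $\bar N$ on the whole interval. Applying Lemma~\ref{lem:max}(d) in both directions then shows that $\ln\lambda(\cdot,\gamma)$ is Lipschitz. The inequality in (d) is an equality at $(\eta',\gamma')=(\eta,\gamma)$. Wherever the derivative exists, it therefore equals $N_B/\eta-N_E/\be$. By Lemma~\ref{lem:key}, the function
\[
 \ell_\gamma(\eta)\coloneqq\ln\lambda(\eta,\gamma)-\frac n2\ln\frac\eta{\be}
\]
satisfies $\ell_\gamma'\ge-c_0\epsilon_\gamma/\be$ almost everywhere. Integrate, let $\gamma\uparrow1$ using dominated convergence, and apply Lemma~\ref{lem:crude} at $\eta_1$:
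\[
 \ell_1(\eta_0)\le\ell_1(\eta_1)\le-n\ln\eta_1.
\]
Letting $\eta_1\uparrow1$ proves Proposition~\ref{prop:lambda}.\qed

\subsection{From the variational bound to the fidelity}
Set $\gamma=1$. First take a quantum code with a pure input of at most $L$ photons, and let $\rho$ be its marginal on $A$. We may assume $F>0$. In \eqref{eq:xi}, choose $\xi$ proportional to $\bra{\Phi_M}U\psi$. Then $\tau\coloneqq\xi_E$ is supported on at most $L$ photons.

Let $\chi\coloneqq\tau^{-1/4}(\Phi_M\otimes\xi)$, with the inverse taken on the support. Its marginal on $\widehat RB'$ is the tensor product of $I/M$ and an operator with the same nonzero spectrum as $\tau^{1/2}$. This marginal has Hilbert--Schmidt norm $M^{-1/2}$. Since $F=|\av{\chi|U\tau^{1/4}\psi}|^2$, Eq.~\eqref{eq:holder} gives
\[
 F\le M^{-1/2}\norm{\omega(\rho,\tau^{1/2})}_{2/3}.
\]
Pinching in photon number turns $\rho$ and $\tau^{1/2}$ into operators admissible in \eqref{eq:lambda}. Each original operator is at most $L+1$ times its pinched version. Monotonicity and Proposition~\ref{prop:lambda} give
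\[
 F\le(L+1)^2\,2^{-\delta/2}.
\]

Apply this bound to $k$ independent copies of the code. It becomes $F^k\le(kL+1)^22^{-k\delta/2}$. Taking $k$th roots and letting $k\to\infty$ proves \eqref{eq:main} for this code.

An arbitrary pure input is a norm limit of its normalized photon-number truncations. For a fixed decoder, the fidelity is the expectation of a bounded operator, so \eqref{eq:main} passes to the limit. Mixed inputs follow by linearity. This proves Theorem~\ref{thm:main}.\qed

\section{Codes that match the converse bounds}\label{sec:ach}

Assume $n\ge2$. Let $D_j\coloneqq\binom{n-1+j}j$ be the dimension of the $j$-photon sector. For a given $N$, put $B_j\coloneqq\binom Nj\eta^j\be^{N-j}$. On the $N$-photon sector, $V=\bigoplus_j\sqrt{B_j}\,V_j$, where the isometry $V_j$ leaves $j$ photons in $B$. By Schur's lemma for $U(n)$, it maps the maximally mixed state to a state with maximally mixed marginals on the two output sectors.

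\subsection{Quantum codes}
The first construction is the standard random-subspace decoupling argument \cite{HHWY08}, applied in each sector.

\begin{proposition}\label{prop:q}
If $N\ge1$ and $M\le D_N$, then both $F_Q(n,M)$ and $F_P(n,M)$ are at least
\begin{equation}\label{eq:ach}
 \sum_{j=0}^NB_j\,\frac{D_j}{D_j+MD_{N-j}}.
\end{equation}
\end{proposition}
\begin{proof}
Send one half of $\Phi_M$ into a Haar-random $M$-dimensional subspace of the $N$-photon sector, with projection $\Pi$. The receiver measures $j$, leaving a pure state $\psi^j$ on $RBE$. Compare $\psi^j_{RE}$ with the maximally mixed state of dimension $MD_{N-j}$. Uhlmann's and H\"older's inequalities give a decoder with conditional fidelity at least
\[
 \frac{\bigl(\Tr\sqrt{\psi^j_{RE}}\bigr)^2}{MD_{N-j}}\ge\frac1{MD_{N-j}\Tr(\psi_B^j)^2}.
\]
With $D\coloneqq D_N$ and $S$ the swap of two copies,
\[
 \mathbb E(\Pi/M)^{\otimes2}=\frac{(MD-1)I+(D-M)S}{MD(D^2-1)}.
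\]
The coefficients of $I$ and $S$ are at most $D^{-2}$ and $M^{-1}D^{-2}$. Hence
\[
 \mathbb E\Tr(\psi_B^j)^2\le\frac1{D_j}+\frac1{MD_{N-j}},
\]
and Jensen's inequality proves the quantum bound. Measuring $R$ and $\widehat R$ produces a private code. By \eqref{eq:xi} and data processing, its fidelity is no smaller.
\end{proof}

\subsection{Private codes}
A private encoder can add noise on purpose. If a few photons are placed in random modes and all of them are lost, they raise the entropy of the environment without affecting the receiver. Put $r_a\coloneqq\binom{n-2+a}a$.

\begin{proposition}\label{prop:p}
Let $\eta>1/2$ and $0<\beta<1$. For integers $a,b\ge0$, put $\pi_{ab}\coloneqq\binom{a+b}a\eta^a\be^b$. If $M\le\beta^3\kappa^{1-n}r_b/r_a$, then
\[
 F_P(n,M)\ge\pi_{ab}-4\sqrt\beta.
\]
\end{proposition}
\begin{proof}
For a unit vector $u\in\mathbb C^n$, let $\rho_u$ be the maximally mixed state with $N$ photons in mode $u$ and $a+b$ photons in the orthogonal modes. Let $\vartheta_u$ be $V\rho_uV^\dagger$ projected, and renormalized, onto the event that exactly $a$ of the latter photons reach $B$. This event has probability $\pi_{ab}$, so $\mathsf F(V\rho_uV^\dagger,\vartheta_u)\ge\pi_{ab}$.

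Both marginals of $\vartheta_u$ are mixtures with weights $B_j$. On $B$, the $j$th component is a normalized projection of rank $r_a$ in sector $j+a$. On $E$, it is a normalized projection of rank $r_b$ in sector $N-j+b$. Averaging over Haar-random $u$ makes each component maximally mixed in its sector. Let $\tau\coloneqq\mathbb E(\vartheta_u)_E$.

We use random wiretap coding \cite{D05}. Draw $MJ$ independent vectors $u_{kl}$, and encode $k$ as $J^{-1}\sum_l\rho_{u_{kl}}$. Decode with the square-root measurement built from the support projections of the states $(\vartheta_{u_{kl}})_B$.

First evaluate this code with $\vartheta_u$ in place of the true output. The Hayashi--Nagaoka inequality \cite{HN03} states that
\[
 I-(X+X')^{-1/2}X(X+X')^{-1/2}\le2(I-X)+4X'
\]
for $0\le X\le I$ and $X'\ge0$. It bounds the expected decoding error by $4MJ\sum_jB_jr_a/D_{j+a}$. Comparing the trace and Hilbert--Schmidt norms in each sector gives
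\[
 \mathbb E\Bigl\lVert\frac1J\sum_l(\vartheta_{u_{kl}})_E-\tau\Bigr\rVert_1\le\sum_jB_j\sqrt{\frac{D_{N-j+b}}{Jr_b}}.
\]
Choose $J\coloneqq\lceil D_{\lfloor\be N\rfloor}/(\beta^2r_b)\rceil$ and let $N\to\infty$ with $n$ fixed. By binomial concentration, the first bound tends to $4M\kappa^{n-1}r_a/(\beta^2r_b)\le4\beta$, and the second tends to $\beta$.

For large $N$, some codebook therefore gives a final state $\omega'$ within normalized trace distance $5\beta$ of the ideal state $\iota$. Hence $\mathsf F(\omega',\iota)\ge1-10\beta$. The true final state $\omega$ satisfies $\mathsf F(\omega,\omega')\ge\pi_{ab}$, by joint concavity of $\sqrt{\mathsf F}$ and data processing. The triangle inequality for $\arccos\sqrt{\mathsf F}$ now gives
\[
 \mathsf F(\omega,\iota)\ge\mathsf F(\omega,\omega')-\sqrt{1-\mathsf F(\omega',\iota)}\ge\pi_{ab}-4\sqrt\beta.\qedhere
\]
\end{proof}

\subsection{Evaluation at fixed error and at fixed rate}
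\begin{proof}[Proof of Corollary~\ref{cor:second}]
For $\eta>1/2$, letting $N\to\infty$ in \eqref{eq:ach} gives
\[
 F_Q,\,F_P\ge\frac1{1+2^\delta/\kappa}.
\]
This recovers the lower bound $nq-O(1)$ of \cite{MBGF25}. For $\eta<1/2$, that lower bound is trivial. The upper bounds in (a), (b), and (c) follow from \eqref{eq:main}, \eqref{eq:hoffman}, and \eqref{eq:stair}, respectively.

For (d), we may assume $k\ge1$. If $\eta>1/2$, apply Proposition~\ref{prop:p} with $a=0$, $b=k$, and a small constant $\beta$. Here $\pi_{0k}=p^k$ and $r_k\ge(n-1)^k/k!$. If $\eta<1/2$, take $N=k$ and $M=\lfloor\beta D_k\rfloor$ in \eqref{eq:ach}. The term $j=k$ alone is at least $p^k/(1+\beta)$, and $D_k\ge n^k/k!$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
The first claim is Theorem~\ref{thm:main}. The lower bounds in \eqref{eq:logexp} follow from \eqref{eq:circ} with $r=\Delta/\ln(1/\Delta)$.

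For the upper bounds, let $g(y)\coloneqq(y+1)\log_2(y+1)-y\log_2y$. Both $\log_2D_{\lfloor yn\rfloor}$ and $\log_2r_{\lfloor yn\rfloor}$ equal $ng(y)+o(n)$. Also, \eqref{eq:ach} is at least $B_j/2$ whenever $M\le D_j/D_{N-j}$.

If $\eta<1/2$, take $j=\lfloor(1-p)un\rfloor$ and $N-j=\lfloor pun\rfloor$, where $u>0$ is small. If $\eta>1/2$, use Proposition~\ref{prop:p} with $b=\lfloor(1-p)un\rfloor$, $a=\lfloor pun\rfloor$, and $\beta=(\pi_{ab}/8)^2$. In both cases, Stirling's formula bounds the fidelity exponent by
\[
 c_u\coloneqq u(1-2p)\log_2(1/\kappa)
\]
at every rate gap below
\[
 g((1-p)u)-g(pu)-6c_u=(1+o(1))(1-2p)\,u\log_2(1/u).
\]
Eliminating $u$ as $u\downarrow0$ proves \eqref{eq:logexp}.

For \eqref{eq:slope}, put $\nu\coloneqq2\eta-1$. Take $j=\lfloor(\eta u+\nu)n\rfloor$ and $N-j=\lfloor(\be u-\nu)n\rfloor$, now with $u$ large. The exponent of $B_j$ is
\[
 \frac{\nu^2}{2u\eta\be\ln2}+O(u^{-2}).
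\]
Since $g(y)\ln2=\ln y+1+1/(2y)+O(y^{-2})$, the available rate gap is
\[
 g(\eta u+\nu)-g(\be u-\nu)-q=\frac{\nu}{2u\eta\be\ln2}+O(u^{-2}).
\]
The ratio of these two quantities tends to $\nu$ as $u\to\infty$.
\end{proof}

\section{Conclusion and future research}\label{sec:conc}

Away from $\eta=1/2$, the unconstrained pure-loss channel has zero quantum and private dispersion. For $\eta\ge0.81$, the fidelity of a quantum code falls exponentially in the total number of excess qubits, uniformly in the blocklength. Private codes can exceed capacity by a logarithmic amount once the error is above $\max\{\eta,1-\eta\}$, and they can do no better.

The balanced point must be excluded. For $\eta=1/2$ and $N=n\ge2$, we have $D_j/D_{N-j}\ge(3/2)^{2j-N}$ when $j\ge N/2$. Equation~\eqref{eq:ach} and the central limit theorem then give $Q_n^\varepsilon=\Omega(\sqrt n)$ for $\varepsilon>1/2$. There the order in \eqref{eq:wilde} is optimal.

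\paragraph{Intermediate transmissivities.}
For $1/2<\eta<0.81$ and $\varepsilon\ge\eta$, our bounds place $Q_n^\varepsilon-nq$ between $-O(1)$ and $O(\log n)$. We have not shown that it is bounded. Corollary~\ref{cor:second}(d) shows that a proof of boundedness must distinguish quantum codes from private codes.

\paragraph{The optimal slope.}
For $\eta\ge0.81$, the slope of the quantum strong-converse exponent at capacity lies between $1/2$ and $2\eta-1$. By \eqref{eq:slope}, the bound \eqref{eq:main} fails for $1/2<\eta<3/4$, so the threshold $0.81$ cannot be lowered below $3/4$. We do not know whether $F\le2^{-(2\eta-1)\delta}$ holds for all $\eta>1/2$.

\paragraph{The coefficient of the logarithm.}
Corollary~\ref{cor:second} determines the coefficient of $\log_2n$ for private codes when $\varepsilon<1-p$ and when $\kappa^{k+1}<1-\varepsilon<p^k$. Its value at the remaining errors is open.

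\end{document}
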